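\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf On logarithmic sums and log-concave densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Saroglou's theorem that, in each fixed dimension, the log-Brunn-Minkowski inequality passes from volume to every even log-concave density. The volumes of level sets are written as weighted integrals of the reciprocal of the density. One application of H\"older's inequality then takes the place of the Pr\'ekopa-Leindler inequality. The proof uses no symmetrization, approximation, induction or differentiation.
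\end{abstract}

\section{Introduction}

Throughout, $K$ and $L$ are symmetric convex bodies in $\mathbb{R}^n$, that is, compact convex sets with non-empty interior which are invariant under $x\mapsto -x$. We write $|\cdot|$ for volume and $h_K(v)=\max_{x\in K}x\cdot v$ for the support function. The logarithmic sum of $K$ and $L$ with weight $\lambda\in(0,1)$ is the symmetric convex body
$$\lambda\cdot K+_0(1-\lambda)\cdot L=\big\{x\in\mathbb{R}^n\ \big|\ x\cdot v\leq h_K(v)^{\lambda}h_L(v)^{1-\lambda}\textnormal{ for all }v\in S^{n-1}\big\}\ .$$
A measure $\mu$ on $\mathbb{R}^n$ satisfies the \emph{log-Brunn-Minkowski inequality} if, for all such $K$, $L$ and $\lambda$,
\begin{equation}\label{logBM}
\mu\big(\lambda\cdot K+_0(1-\lambda)\cdot L\big)\geq\mu(K)^{\lambda}\mu(L)^{1-\lambda}\ .
\end{equation}

\begin{conjecture}[B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}]\label{conj}
The Lebesgue measure on $\mathbb{R}^n$ satisfies (\ref{logBM}).
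\end{conjecture}

The case $n=2$ is proved in \cite{BLYZ}, and the case of unconditional bodies in \cite{Sa1}. Saroglou \cite[Theorem 3.1]{Sa2} showed that Conjecture \ref{conj} in dimension $n$ implies (\ref{logBM}) for every even log-concave density in the same dimension, and with it the B-conjecture (see \cite{CFM}). The recent preprint \cite{OA} presents a proof of Conjecture \ref{conj} for all $n$, and relies on Saroglou's theorem to reach general measures. No result of \cite{OA} or \cite{Sa2} is used below.

The known approaches to Saroglou's theorem have two steps. First, the inequality for volume is applied to the intersections of $K$ and $L$ with level sets of the density. Second, the resulting inequalities are integrated over the levels. In \cite{Sa2}, the first step requires an approximation of the density, a Lipschitz estimate and Schwarz symmetrization, and the second is the multiplicative Pr\'ekopa-Leindler inequality. The shortest version known to us is carried out, for a related integral, in \cite[Section 7.3, proof of Lemma 2.7]{RS}. There the first step needs only convexity and the arithmetic-geometric mean inequality, and the second is Pr\'ekopa's theorem on marginals. The second step can also be obtained from the lifting theorem of Malliaris, Melbourne, Roberto and Roysdon \cite{MMRR}, which is proved by approximation with step functions and induction on the number of steps.

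The aim of this note is to make the second step as elementary as the first. Let $d\mu=f\,dx$. The usual starting point is to write $\mu(K)$ and $\mu(L)$ as integrals of volumes. One then has to bound the integral of a product from below, which calls for a \emph{reverse} H\"older inequality such as that of Pr\'ekopa and Leindler. We do the opposite, and write the volumes as $\mu$-integrals of $1/f$. What has to be bounded from below is now a product of integrals, and the ordinary H\"older inequality does this.

Two ingredients are borrowed. Lemma \ref{levels} is the first step described above: the idea is from \cite{Sa2}, and the short justification is the one also found in \cite{RS}. Matching two distributions by equal fractions of mass is classical. It underlies the transport proof of the Pr\'ekopa-Leindler inequality (see \cite{HM}, \cite{Ga}), where the matching is differentiated, as well as the induction in \cite{MMRR}. Our contribution is the integration step by way of $1/f$.

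Section 2 records the formula for volumes that we need. The theorem is stated and proved in Section 3.

\section{Preliminaries}

We use three basic facts on convex sets (see \cite{Sch}). Support functions are additive under Minkowski addition. The boundary of a convex set has volume zero. A convex set of positive volume has non-empty interior.

An \emph{even log-concave density} is an even function $f:\mathbb{R}^n\to[0,\infty)$ such that $f(\lambda x+(1-\lambda)y)\geq f(x)^{\lambda}f(y)^{1-\lambda}$ for all $x,y\in\mathbb{R}^n$ and $\lambda\in(0,1)$. It need not be continuous or integrable. Its level sets $\{f\geq t\}$ are symmetric and convex, and $f(x)=\sqrt{f(x)f(-x)}\leq f(0)$. In particular, $d\mu=f\,dx$ is finite on bounded sets.

Suppose that $\mu(K)>0$. The \emph{decreasing rearrangement of $f$ on $(K,\mu)$} is the non-increasing function $a:(0,1)\to(0,f(0)]$ given by
$$a(u)=\max\{t>0\ |\ D(t)\geq u\}\ ,\qquad\textnormal{where}\quad D(t)=\frac{\mu(K\cap\{f\geq t\})}{\mu(K)}\ .$$
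The maximum exists, since $D$ is non-increasing and left-continuous, tends to $1$ as $t\to0^+$, and vanishes for $t>f(0)$. We have $a(u)\geq t$ exactly when $u\leq D(t)$. So $a$ has the same distribution on $(0,1)$ as $f$ has on the probability space $(K,\mu/\mu(K))$. Hence, for every $\alpha>0$,
\begin{equation}\label{volume}
|K\cap\{f\geq\alpha\}|=\int_{K\cap\{f\geq\alpha\}}\frac{d\mu}{f}=\mu(K)\int_{\{a\geq\alpha\}}\frac{du}{a(u)}\ .
\end{equation}

\section{From volume to even log-concave densities}

\begin{theorem}[Saroglou]\label{main}
Fix $n$. If the Lebesgue measure on $\mathbb{R}^n$ satisfies (\ref{logBM}), then so does $d\mu=f\,dx$, for every even log-concave density $f$ on $\mathbb{R}^n$.
\end{theorem}

As observed in \cite{Sa2}, the B-conjecture is the special case of two dilates of one body.

\begin{corollary}\label{B}
Under the hypothesis of Theorem \ref{main}, the function $t\mapsto\mu(e^tK)$ is log-concave on $\mathbb{R}$, for every such $\mu$ and every symmetric convex body $K$.
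\end{corollary}

\begin{proof}
The logarithmic sum of $e^sK$ and $e^tK$ with weight $\lambda$ is $e^{\lambda s+(1-\lambda)t}K$. Apply (\ref{logBM}).
\end{proof}

From now on, assume the hypothesis of Theorem \ref{main}, fix $f$, $K$, $L$, $\lambda$, and set
$$M=\lambda\cdot K+_0(1-\lambda)\cdot L\ .$$

\begin{lemma}\label{levels}
If $\alpha,\beta,t>0$ and $\alpha^{\lambda}\beta^{1-\lambda}\geq t$, then
$$|M\cap\{f\geq t\}|\geq|K\cap\{f\geq\alpha\}|^{\lambda}\,|L\cap\{f\geq\beta\}|^{1-\lambda}\ .$$
\end{lemma}

\begin{proof}
We may assume that both sets on the right have positive volume. Their closures $A\subseteq K$ and $B\subseteq L$ are then symmetric convex bodies. The function $h_A^{\lambda}h_B^{1-\lambda}$ is at most $h_K^{\lambda}h_L^{1-\lambda}$, and also at most $\lambda h_A+(1-\lambda)h_B$. Therefore
$$\lambda\cdot A+_0(1-\lambda)\cdot B\ \subseteq\ M\cap\big(\lambda A+(1-\lambda)B\big)\ \subseteq\ M\cap\overline{\{f\geq t\}}\ ,$$
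where the second inclusion is the log-concavity of $f$. The last set has volume $|M\cap\{f\geq t\}|$, and by hypothesis the first has volume at least $|A|^{\lambda}|B|^{1-\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $Z:=\mu(K)^{\lambda}\mu(L)^{1-\lambda}>0$. Let $a$ and $b$ be the decreasing rearrangements of $f$ on $(K,\mu)$ and on $(L,\mu)$, and put $c=a^{\lambda}b^{1-\lambda}$.

Let $t>0$ be such that $I=\{c\geq t\}$ is non-empty, and set $\alpha=\inf_Ia$, $\beta=\inf_Ib$. Since $a$ and $b$ are non-increasing, $a(u)^{\lambda}b(v)^{1-\lambda}\geq c(\max\{u,v\})\geq t$ for all $u,v\in I$. Thus $\alpha^{\lambda}\beta^{1-\lambda}\geq t$, and in particular $\alpha,\beta>0$. Note that $I\subseteq\{a\geq\alpha\}\cap\{b\geq\beta\}$. Lemma \ref{levels}, formula (\ref{volume}) and H\"older's inequality give, in this order,
\begin{align*}
|M\cap\{f\geq t\}|
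&\geq|K\cap\{f\geq\alpha\}|^{\lambda}\,|L\cap\{f\geq\beta\}|^{1-\lambda}\\
&\geq Z\bigg[\int_I\frac{du}{a(u)}\bigg]^{\lambda}\bigg[\int_I\frac{du}{b(u)}\bigg]^{1-\lambda}
\ \geq\ Z\int_{\{c\geq t\}}\frac{du}{c(u)}\ .
\end{align*}
The resulting bound also holds, trivially, when $\{c\geq t\}$ is empty. Integrating in $t$ and using Fubini's theorem, we obtain
$$\mu(M)=\int_0^{\infty}|M\cap\{f\geq t\}|\,dt\geq Z\int_0^1\int_0^{c(u)}\frac{dt}{c(u)}\,du=Z\ ,$$
which is (\ref{logBM}).
\end{proof}

\begin{remark}
Measures without a density are covered by a routine limit (a reduction to the supporting subspace is also made in \cite{OA}). Let $\mu\neq0$ be an even Radon measure with $\mu(\lambda A+(1-\lambda)B)\geq\mu(A)^{\lambda}\mu(B)^{1-\lambda}$ for all compact $A,B$ and all $\lambda\in(0,1)$. By Borell's theorem \cite{Bo}, $\mu$ has a log-concave density $g$ with respect to the Lebesgue measure on the affine hull $E$ of its support. Since $\mu$ is even, $E$ is a linear subspace, and $g$ may be replaced by the even function $\sqrt{g(x)g(-x)}$. Only the case $0<\dim E<n$ remains.

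Let $\mu_{\varepsilon}$ be the product of $\mu$ with the uniform probability measure on the centered ball of radius $\varepsilon$ in $E^{\perp}$. It has an even log-concave density on $\mathbb{R}^n$, so Theorem \ref{main} applies to it. If a symmetric convex body $C$ contains the centered ball of radius $\rho>\varepsilon$, then
$$\mu\big((1-\varepsilon/\rho)C\big)\leq\mu_{\varepsilon}(C)\leq\mu\big((1+\varepsilon/\rho)C\big)\ .$$
The relative boundary of $C\cap E$ is $\mu$-null, so $\mu_{\varepsilon}(C)\to\mu(C)$ as $\varepsilon\to0$. Taking $C=K,L,M$ gives (\ref{logBM}) for $\mu$.
\end{remark}

\end{document}
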